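# OPTIMAL TREATMENT OF FREQUENCY SUMS IN SELF-CONSISTENT PERTURBATION THEORIES

Claude

*Autonomous unpublished manuscript*

## Introduction

Conserving approximations [2] such as the fluctuation exchange approximation (FEA) [3] are used to follow correlated electrons to low temperatures, where spin fluctuations grow and the entropy is a small difference of large numbers. Such calculations rest on sums over infinitely many Matsubara frequencies. Deisz, Hess and Serene [1] wrote the propagator as

$$G=g+\tilde G ,$$

where $g$ is a short sum of poles that carries the jumps of $G(\tau)$ and $G'(\tau)$, and $\tilde G$ is kept on a uniform grid. Since $\tilde G$ decays as the inverse cube of the frequency, the error falls as a power of the number of points.

Much more compact representations have since been found. They include Legendre series [4], the intermediate representation [5] with sparse sampling [6], minimax grids [7], and the discrete Lehmann representation [8]. For spectra confined to $|\omega|\le\Lambda T$, the best general bound known to us is that $O(\ln\Lambda\,\ln(1/\epsilon))$ numbers give accuracy $\epsilon$ [8,9]. Greedy pivoting attains the same scaling [10]. Misawa [11] obtained the rank $(2/\pi^2)\operatorname{arcosh}(\epsilon^{-2})\ln\Lambda$ in the limit $\Lambda\to\infty$ at fixed $\epsilon$. These results do not determine the joint dependence on $\Lambda$ and $\epsilon$. They also assume a spectral cutoff, which a self-consistent solution does not have.

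In this paper we choose the poles of $g$ so that $\tilde G$ can be discarded. The poles and the sampled frequencies are given by explicit formulas, and we prove three results.

1. The error is $e^{-L}$ up to a power of the number of poles, where $L$ is an explicit combination of elliptic integrals. No continuous compression scheme, linear or not, has a better exponent. For $\ln\ln\Lambda\ll\ln(1/\epsilon)\ll\Lambda$ the necessary and sufficient number of parameters is asymptotically

$$\frac4{\pi^2}\,\ln\frac1\epsilon\;\ln\frac{2e\Lambda}{\ln(1/\epsilon)} .\tag{1}$$

2. Every causal solution of the FEA has exponential spectral tails, at any coupling. For such spectra the rule needs no cutoff and converges geometrically, again at the optimal rate.

3. This rate carries over to the discretized self-consistent equations near any nondegenerate causal solution, and to the grand potential, energy and entropy.

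Several tools are borrowed. Rational functions of Zolotarev type give low-rank bounds for Cauchy kernels [12] and pole expansions of the Fermi function [13]. The treatment of a discrete set as an upper constraint on a charge density is due to Rakhmanov, and Beckermann and Gryson applied it to Zolotarev problems [14]. The antipodal argument for lower bounds is that of [15]. Our contribution is to solve the constrained problem for the Matsubara axis in closed form, to control its discretization uniformly in temperature, and to connect it to the self-consistent theory.

## The Fluctuation Exchange Equations and Their Spectra

We measure energies in units of the temperature, so that $0\le\tau\le1$. Brackets denote momentum averages on a finite periodic lattice. As in [1], we take the paramagnetic Hubbard model with $U>0$ and keep the second-order and spin-fluctuation diagrams.

Let $\xi_k=\xi_{-k}$ be the band energy measured from the chemical potential. Let $\nu=-\langle G(k,\tau=1)\rangle_k$ be the density per spin, and put $\tilde\xi_k=\xi_k+U\nu$. The equations are

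$$\chi(q,\tau)=\langle G(k+q,\tau)G(k,1-\tau)\rangle_k,\qquad \chi_v(q,i\omega)=\frac{\chi(q,i\omega)}{1-v\chi(q,i\omega)},$$

$$V=\tfrac32\chi_U-\tfrac12\chi,\qquad \Sigma(k,\tau)=U^2\langle V(q,\tau)G(k-q,\tau)\rangle_q,\qquad G^{-1}(k,z)=z-\tilde\xi_k-\Sigma(k,z).\tag{2}$$

Second-order theory is obtained by setting $V=\chi$.

We consider functions with a finite real spectral measure $\rho$,

$$G(z)=\int\frac{\rho(dx)}{z-x},\qquad G(\tau)=-\int e^{-\tau x}[1-f(x)]\,\rho(dx),$$

where the second formula is for fermions and $f$ is the Fermi function. We put $\|\rho\|=\int e^{\alpha|x|}|\rho|(dx)$ and treat two cases together.

* **Case I (cutoff):** $\alpha=0$, and $\rho$ is supported in $[-\Lambda,\Lambda]$ with $\Lambda\ge1$.
* **Case II (exponential tails):** $0<\alpha\le1$, and the support is unrestricted.

Let $\mathbb M$ be the odd multiples of $\pi$ for fermions, or the nonzero even multiples for bosons. The zero bosonic frequency is always stored separately. We write $\|h\|_1$ for the sum of $|h|$ over Matsubara frequencies. This bounds $\sup_\tau|h(\tau)|$. The letter $C$ denotes absolute constants, which may change from line to line.

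## Recasting the Truncation as an Interpolation Problem

Let $n$ be even. Given distinct $x_j>0$ and distinct positive $y_j\in\mathbb M$, for $j=1,\dots,n/2$, define

$$R(z)=\prod_j\frac{1-z^2/x_j^2}{1+z^2/y_j^2}.$$

We call the $n$ points $z_l=\pm iy_j$ the nodes, and write $r_l$ for the residue of $R$ at $z_l$. For a function $h$ with $zh(z)\to h_\infty$ along the imaginary axis, put

$$Ih(z)=\frac1{zR(z)}\Big[h_\infty R(\infty)+\sum_l\frac{z_lr_l\,h(z_l)}{z-z_l}\Big].\tag{3}$$

This is the unique sum of simple poles at $0,\pm x_j$ that has the same node values and the same $1/z$ tail as $h$. We take $g=IG$, which is determined by $n+1$ real numbers. The remainder is exactly

$$\tilde G(z)=G(z)-IG(z)=\frac1{zR(z)}\int\frac{xR(x)}{z-x}\,\rho(dx).\tag{4}$$

Indeed, for a unit mass at a generic point $x$, the right side has residue one at $x$, has its other poles at $0,\pm x_j$, vanishes at the nodes, and is $O(z^{-2})$.

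We therefore want $R$ small on the real axis and large on $i\mathbb M$. At most one node fits in each interval of length $2\pi$, and at low frequencies the best choice fills every available place.

Introduce $0<\theta<\pi/2$ and $c>0$, and set

$$a=c\sin\theta,\qquad b=c\cos\theta,\qquad A=\frac{1+2\alpha}\pi,\qquad B=A\theta-\alpha .$$

In Case I we require $b=\Lambda$, so that $B=\theta/\pi$. In Case II we require $B=0$, so that $\theta=\pi\alpha/(1+2\alpha)\le\pi/3$. Let $K,E$ be the complete elliptic integrals of modulus $\sin\theta$, and $K',E'$ those of modulus $\cos\theta$. The remaining free parameter is fixed by the first of the equations

$$n=\frac2\pi\Big[A\frac{ab}cK'+BcE'\Big],\qquad L=A\frac{ab}cK+Bc(K-E),\tag{5}$$

and the second defines $L$.

In Case II, $L=(\pi K/2K')\,n$. In Case I, the standard derivatives of $K$ and $E$ give

$$dn=\frac{2\Lambda}{\pi^2}K'\,d\Big(\frac\theta{\cos\theta}\Big),\qquad dL=\frac\Lambda\pi K\,d\Big(\frac\theta{\cos\theta}\Big).$$

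In both cases (5) thus defines an increasing concave function $n(L)$ with $n(0)=0$ and $n(\infty)=\infty$.

The densities of poles and of nodes are

$$\pi\mu(x)=A\operatorname{arsinh}\frac{a\sqrt{b^2-x^2}}{cx}+B\sqrt{\frac{x^2+a^2}{b^2-x^2}}\qquad(0<x<b),$$

$$\pi\lambda(y)=A\arctan\frac{ab(1-w)}{a^2+b^2w}+B(1-w),\qquad w=\sqrt{\frac{\max(y^2-a^2,0)}{y^2+b^2}}\qquad(y>0).\tag{6}$$

We set $\mu=0$ for $x\ge b$. The density $\lambda$ equals $1/2\pi$ on $(0,a]$ and then decreases. Lemma 1 below shows that each density has mass $n/2$. Define $x_j$ and $t_j$ by

$$\int_0^{x_j}\mu=\int_0^{t_j}\lambda=j-\tfrac12 ,$$

and let $y_j$ be the smallest element of $\mathbb M$ with $y_j\ge t_j$. Since $t_{j+1}-t_j\ge2\pi$, the $y_j$ are distinct. Since $t_j=(2j-1)\pi$ whenever $(2j-1)\pi\le a$, they include every element of $\mathbb M$ in $(0,a]$.

**Theorem 1.** *Let $n\ge2$ be even and let $L\ge1$. The following hold in both cases, with $C$ independent of $n$, $\Lambda$ and $\alpha$.*

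*(a) Accuracy: $\|G-IG\|_1\le n^Ce^{-L}\|\rho\|$. The pole weights of $IG$ form a measure of norm at most $n^C\|\rho\|$.*

*(b) Stability: if $h_\infty=0$ and $|z_lh(z_l)|\le\eta$ at all nodes, then $\|Ih\|_1\le n^C\eta$.*

*(c) Optimality: suppose a scheme stores $n-2$ real numbers that depend continuously on $\rho$, and reconstructs the fermionic $G(\tau)$ from them by any rule. Then its maximum error is at least $n^{-C}e^{-L}$ for some probability measure with $\|\rho\|\le2$.*

**Corollary.** *Let $N(\epsilon)$ be the least number of parameters with which a scheme as in (c) achieves error $\epsilon$ for all these measures, and put $\ell=\ln(1/\epsilon)$. Then $N(\epsilon)/n(\ell)\to1$ whenever $\ell\to\infty$ and $\ln\ln(2+\Lambda)=o(\ell)$. In Case II, read $1/\alpha$ for $\Lambda$.*

Expanding (5) at $\theta=0$ and $\theta=\pi/2$ gives

$$n(\ell)\simeq\begin{cases}\dfrac4{\pi^2}\,\ell\ln\dfrac{2e\Lambda}\ell&\text{Case I, }\ell\ll\Lambda,\\[2mm] \ell/\ln(\ell/\Lambda)&\text{Case I, }\ell\gg\Lambda,\\[2mm] \dfrac4{\pi^2}\,\ell\ln\dfrac4{\pi\alpha}&\text{Case II, }\alpha\ll1.\end{cases}\tag{7}$$

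The familiar count $\ell\ln\Lambda$ is therefore not optimal. For $\ell$ comparable to $\Lambda$ it is too large by a factor of order $\ln\Lambda$.

The correction is visible at ordinary parameters. For $\Lambda=100$ and $\epsilon=10^{-6}$, formula (1) gives $20.6$ and the limiting formula of [11] gives $26.4$, while [8] reports 21 poles. The norms differ, so this comparison is only indicative.

## Control of the Remainder at All Frequencies

The continuum version of $\ln|R|$ is

$$u(z)=\int_0^b\ln\Big|1-\frac{z^2}{t^2}\Big|\,\mu(t)\,dt-\int_0^\infty\ln\Big|1+\frac{z^2}{t^2}\Big|\,\lambda(t)\,dt .$$

**Lemma 1.** *Both densities have mass $n/2$. On $[-b,b]$ we have $u(x)=\alpha|x|$. In Case II, $u(x)\le\min(\alpha|x|,L)$ for all real $x$. Finally, $u(iy)\le L$, with equality for $|y|\ge a$.*

*Proof.* For $z$ in the open first quadrant, the principal root $w(z)=\sqrt{(z^2+a^2)/(z^2-b^2)}$ lies in the fourth quadrant. Hence

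$$F=-\tfrac12+A\arctan(bw/a)+Bw$$

is analytic there. Since $A\arctan(b/a)+B=\frac12$, we have $F=O(z^{-2})$ at infinity. Its boundary values are as follows.

* On $(0,b)$, $F=\alpha-i\pi\mu(x)$.
* On $(b,\infty)$, $F$ is positive, and $F\le\alpha$ if $B=0$.
* On $(0,ia)$, $F=-\frac12-i\Big[A\operatorname{arsinh}\frac{b\sqrt{a^2-y^2}}{cy}+B\sqrt{\frac{a^2-y^2}{b^2+y^2}}\Big]$.
* On $(ia,i\infty)$, $F=-\pi\lambda(y)$.

Put $\tilde u=\operatorname{Re}\int_0^zF$, so that $F=\tilde u_x-i\tilde u_y$, and extend $\tilde u$ evenly across both axes. It is bounded and continuous. Its normal derivative jumps by $2\pi\mu$ across the real axis and by $-2\pi\lambda$ across the imaginary axis, as does that of $u$.

Thus $u-\tilde u$ is harmonic in the plane, grows at most logarithmically, and vanishes at $0$. It follows that $u=\tilde u$. Since $u$ is then bounded, the two masses agree.

It remains to integrate the boundary values. Integration by parts gives

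$$\int_0^b\operatorname{arsinh}\frac{a\sqrt{b^2-x^2}}{cx}\,dx=\int_0^b\frac{ab\,dx}{\sqrt{(x^2+a^2)(b^2-x^2)}}=\frac{ab}cK' .$$

The corresponding integral on $(0,ia)$ is $abK/c$. The two algebraic terms integrate to $cE'$ and $c(K-E)$. Hence $\int\mu=n/2$ and $u(ia)=u(\infty)=L$. The inequalities follow from the signs of the boundary values. ∎

We record some consequences of $L\ge1$:

$$\tfrac23\le a\le\pi n,\qquad b\ge\tfrac13,\qquad B\le\frac a{2c},\qquad\ln(2+c)\le Cn.\tag{8}$$

The bounds $K\cos\theta\le\pi/2$ and $c(K-E)\le a^2/b$ give $L\le(a+a^2)/2$ in Case I and $L\le3a/2$ in Case II. These give the lower bound on $a$, and in Case II $b\ge a/\sqrt3$. The upper bound on $a$ follows from $a/2\pi\le\int\lambda$, and the bound on $B$ from $B\le\theta/\pi$. The last bound is immediate if $b\le a$, and otherwise follows from (5) and $K'\ge\ln(c/a)$.

For $t>0$, let $d_x(t)=\min(1,\min_j|\ln(t/x_j)|)$, and define $d_y$ likewise with the $y_j$.

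**Lemma 2.** *Uniformly in $t>0$,*

$$\ln|R(t)|=u(t)+\ln d_x(t)+O(\ln n),\qquad \ln|R(it)|=u(it)-\ln d_y(t)+O(\ln n).$$

*Moreover $x_1\ge n^{-C}$ and $y_{n/2}\le Cnc$.*

*Proof.* Let $p$ be either density and put $P(t)=\int_0^tp$. From (6) and (8),

$$t\mu(t)\le\frac{Ca}{\sqrt{1-t^2/b^2}},\qquad t\lambda(t)\le Ca\min(1,c/t),\qquad P(t)\le Cn\sqrt t\quad(t\le\tfrac16).\tag{9}$$

The first and third use $\operatorname{arsinh}s\le\min(s,\sqrt{2s})$. The second is immediate for $t\le2a$. For larger $t$ it follows from $1-w\le c^2/(t^2+b^2)$ and $a^2+b^2w\ge c^2w$. The bounds on $x_1$ and $y_{n/2}$ follow from (9).

*Step 1: the counting error.* Let $D(t)$ be the number of points $x_j$ (respectively $t_j$) in $(0,t]$, minus $P(t)$. Then $|D|\le\min(\frac12,P,\frac n2-P)$. We claim that

$$J(\zeta)=\int_0^\zeta D(t)\,\frac{dt}t=O(\ln n)\quad\text{uniformly in }\zeta.$$

By (9), the ranges $t\le1/6n^2$ and $t\ge nc$ contribute $O(1)$. The ranges $[1/6n^2,2a]$ and $[\max(2a,b/2),nc]$ have logarithmic length $O(\ln n)$, and there we use $|D|\le\frac12$.

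There remains $[2a,b/2]$, which is long at low temperature. On it, $r=a/t$ and $s=t/b$ lie in $[0,\frac12]$. With $v=\sqrt{(1-r^2)/(1+s^2)}$,

$$\frac{\pi t\mu}a=\frac Ar\operatorname{arsinh}\Big(r\sqrt{\tfrac{1-s^2}{1+r^2s^2}}\Big)+\frac{Bs}r\sqrt{\tfrac{1+r^2}{1-s^2}},$$

$$\frac{\pi t\lambda}a=\frac Ar\arctan\frac{r(1-sv)}{r^2s+v}+\frac Br(1-sv).$$

Here $B$ is $0$ or $\pi^{-1}\arctan(rs)$, and $1/\pi\le A\le3/\pi$. Both expressions are smooth and strictly positive on the closed square. Since $r$ and $s$ are monotone in $t$, the function $1/(tp(t))$ has supremum and total variation at most $C/a$.

Now $D$ is a sawtooth function of $P$ with a bounded primitive $H$. Therefore $D\,dt/t=dH(P(t))/(tp(t))$, and one integration by parts bounds this contribution by $C$. The claim follows.

Replacing $t_j$ by $y_j$ changes $D$ by at most one. It changes $J$ by at most $\sum_j\ln(y_j/t_j)\le\sum_j2/(2j-1)=O(\ln n)$.

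*Step 2: separation.* By (9), an interval of logarithmic length $\delta\le1$ carries mass at most $Cn\sqrt\delta$. Also $y_{j+1}-y_j\ge\frac12(t_{j+1}-t_j)$ and $y_j\le3t_j$. Hence there is $\delta=1/(Cn^2)$ such that consecutive $x_j$, and consecutive $y_j$, are more than $2\delta$ apart in logarithmic distance.

*Step 3: the kernels.* With $s=\ln(t/\zeta)$,

$$\ln|1\pm\zeta^2/t^2|=2\max(-s,0)+\ln(1\pm e^{-2|s|}).$$

We compare the sum of each term over the points with its integral against $p$. For the first term the difference is $2J(\zeta)$. For a function of bounded variation it is at most $\sup|D|$ times the variation. This disposes of the plus sign.

For the minus sign, first replace $|s|$ by $\max(|s|,\delta)$. The resulting function has variation $O(\ln n)$. What is left is supported in $|s|<\delta$, where it equals $\ln(|s|/\delta)+O(1)$. By Step 2, its integral is $O(1+n\sqrt\delta)=O(1)$ and its sum has at most one term. That sum is $\ln d_x(\zeta)+O(\ln n)$, or $\ln d_y(\zeta)+O(\ln n)$ for the nodes.

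Subtracting the estimate for the denominator of $R$ from that for the numerator proves the lemma. ∎

The two lemmas give four estimates. Here $x$ is any point of the allowed support, and $y\in\mathbb M$ is not a node, so that $|y|>a$:

$$|R(x)|\le n^Ce^{\min(\alpha|x|,L)}d_x(|x|),\qquad |R(iy)|\ge\frac{n^{-C}e^L}{d_y(|y|)},$$

$$|x_jR'(x_j)|\ge n^{-C}e^{\alpha x_j},\qquad|r_l|\le n^Ce^L|z_l|.\tag{10}$$

The last two are limits of Lemma 2 at the zeros and poles. We shall also use

$$\min(1,|\ln(t/t')|)\le2|t-t'|/\max(t,t')\qquad(t,t'>0).\tag{11}$$

*Proof of Theorem 1.* (a) The remainder vanishes at the nodes. Elsewhere we insert (10) in (4) and use

$$\sum_{y\in\mathbb M}\frac{|x|}{|y|\,|iy-x|}\le C\ln(2+|x|).$$

In Case I this logarithm is at most $Cn$ by (8). In Case II, splitting at $|x|=2L/\alpha$ gives

$$e^{\min(\alpha|x|,L)}\ln(2+|x|)\le Ce^{\alpha|x|}\ln(2+L/\alpha).$$

Here $L=AbK\sin\theta\le C\alpha b$, so (8) applies again. This proves the error bound.

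By (4), a unit mass at $x$ gives the pole $x_j$ the weight $xR(x)/[x_jR'(x_j)(x-x_j)]$. By (10) and (11) its modulus is at most $n^Ce^{\alpha|x|-\alpha x_j}$. The same holds at $-x_j$, and the weight at $0$ is fixed by the total mass. This proves the bound on the weights.

(b) The nodes contribute $O(\eta\ln n)$. At any other frequency, (10) and (11) bound the $l$th term of (3) by

$$\frac{n^C\eta\,|z_l|}{|y|\max(|y|,|z_l|)}.$$

Its sum over $y$ is at most $n^C\eta\ln(2+|z_l|)$. The logarithm is at most $Cn$ by Lemma 2 and (8).

(c) Enumerate the $n$ points $\pm x_j$ as $e_i$, and let $h(z)=\sum_ip_i/(z-e_i)$ with real $p_i$. The product $hR$ has poles only at the nodes and vanishes at infinity. Evaluating its partial fraction expansion at $e_i$ gives

$$p_iR'(e_i)=\sum_l\frac{r_l\,h(z_l)}{e_i-z_l}.$$

By (10), $e^{\alpha|e_i|}|p_i|\le n^Ce^L\sum_l|z_lh(z_l)|$.

The derivative $h'(\tau)$ is a sum of $n$ real exponentials, so it has at most $n-1$ zeros unless $h=0$. The total variation of $h(\tau)$ is therefore at most $2n\sup|h|$. Integrating the Fourier integral by parts gives $|z_lh(z_l)|\le(2n+2)\sup|h|$. Hence

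$$\max_ie^{\alpha|e_i|}|p_i|\le n^Ce^L\sup_\tau|h(\tau)|.\tag{12}$$

Let $\rho_*$ have weight $e^{-\alpha|e_i|}/2n$ at each $e_i$, and the rest of a unit mass at $0$. The vectors $p$ with $\sum p_i=0$ and $\max_ie^{\alpha|e_i|}|p_i|=1/2n$ form a symmetric $(n-2)$-sphere. For each of them, $\rho_*+p$ is a probability measure of norm at most 2.

By the Borsuk–Ulam theorem, the scheme stores the same $n-2$ numbers for some pair $\rho_*\pm p$. On one of the two its error is at least $\sup|h|$, and (12) completes the proof. ∎

*Proof of the Corollary.* By concavity, $n(\gamma\ell)/n(\ell)$ lies between $1$ and $\gamma$. Also $n(\ell)\le\ell\,n(1)\le C\ell\ln(2+\Lambda)$, so $\ln n=o(\ell)$. Since $L\le Cn^2$, we have $n(\ell)\to\infty$. Fix $\delta>0$. Apply (a) at the even integer just above $n((1+\delta)\ell)$, and (c) at the even integer just below $n((1-\delta)\ell)$. Then let $\delta\to0$. ∎

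## High-Energy Tails of Self-Consistent Solutions

We call a solution of (2) *causal* if each $\rho_k=\rho_{-k}$ is a probability measure and $U\chi(q,\omega=0)<1$ for all $q$. No moments are assumed finite. Let

$$\kappa=\langle\chi_U(q,\tau=0)\rangle_q$$

be the strength of the local spin fluctuations, and put

$$W=\max_k|\xi_k|+U,\qquad\Gamma=\tfrac{27}2U^2(\kappa+8),\qquad\alpha^{-1}=\max\{1,\;12W,\;9U\sqrt{\kappa+8}\}.\tag{13}$$

**Theorem 2.** *For every causal solution and $0\le v\le U$, we have $\chi_v(q,\tau)=\int e^{-\tau x}S_{v,q}(dx)$ with $S_{v,q}\ge0$, and $\Sigma(k,z)$ has a spectral measure $\sigma_k\ge0$. With $\alpha$ from (13),*

$$\|\rho_k\|\le3,\qquad\|S_{0,q}\|\le9,\qquad\langle\|S_{v,q}\|\rangle_q\le3\kappa+20,\qquad\|\sigma_k\|\le\Gamma .$$

The lattice size and the distance from the magnetic instability enter only through $\kappa$. By (7), they affect the number of frequencies only logarithmically.

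*Proof.* Write $\vee$ for the reflection $x\to-x$. The bubble has the measure

$$S_{0,q}=\big\langle[(1-f)\rho_{k+q}]*[f\rho_k]^\vee\big\rangle_k .$$

Inversion symmetry gives detailed balance, $S_{0,q}^\vee=e^{-x}S_{0,q}$. For $\omega\ne0$ it follows that $\chi=\int m_0(dt)/(t+\omega^2)$, where $m_0$ is the image of $2|x|\tanh(|x|/2)\,S_{0,q}$ under $t=x^2$. Also $\int m_0(dt)/t\le\chi(q,0)<1/U$.

Thus $\chi$ is a Stieltjes function of $\omega^2$. So is $\chi_v$, because $s\mapsto s/(1-vs)$ preserves each half plane and is positive for $0<s<1/U$. Call its measure $m_v$.

Define $S_{v,q}$ from $m_v$ by the same correspondence and detailed balance, and give it an atom $\chi_v(q,0)-\int m_v(dt)/t\ge0$ at the origin. Its mass is $\sum_\omega\chi_v(q,i\omega)$. This is finite, and its average over $q$ is at most $\kappa$.

With $S^V_q=\frac32S_{U,q}-\frac12S_{0,q}$, the self-energy has the finite measure

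$$\sigma_k=U^2\big\langle S^V_q*[(1-f)\rho_{k-q}]+(S^V_q)^\vee*[f\rho_{k-q}]\big\rangle_q.\tag{14}$$

The function $[(z-\tilde\xi_k-\Sigma)G-1]/z$ is bounded and analytic for $\operatorname{Im}z>1$. It vanishes at the Matsubara points, which violate the Blaschke condition, so it vanishes identically. Dyson's equation therefore holds in the upper half plane. There $\operatorname{Im}G^{-1}\ge\operatorname{Im}z$, which gives $\sigma_k\ge0$.

Let $e_p$ be the Taylor polynomial of the exponential of degree $p$, and put $[\rho]_p=\int e_p(\alpha|x|)\,|\rho|(dx)$. This norm is submultiplicative under convolution. We prove $[\rho_k]_p\le3$ for all even $p$ by induction. The case $p=0$ is clear. The hypothesis at order $p$ gives $[S_{0,q}]_p\le9$.

*The fluctuation propagator.* Suppose $p\ge2$, so that $m_0$ is finite. By the rank-one resolvent formula, $m_v$ is the spectral measure of the vector $1\in L^2(m_0)$ for the operator $t-v|1\rangle\langle1|$. For $\phi(t)=e^{ist}$, Duhamel's formula gives

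$$\frac d{dv}\int\phi\,dm_v=-\iint\frac{\phi(t)-\phi(t')}{t-t'}\,m_v(dt)\,m_v(dt').$$

By Fourier superposition this holds for every smooth $\phi$ with compactly supported derivative. The right side is nonpositive when $\phi$ is nondecreasing. By approximation, $\int\phi\,dm_v\le\int\phi\,dm_0$ for all continuous nondecreasing $\phi\ge0$.

Choose $\phi(x^2)=(e_p(\alpha|x|)-1)/2|x|$. Using $e_p\le e$ for $|x|\le1/\alpha$ and $\tanh(|x|/2)\ge\tanh\frac12$ elsewhere, we obtain

$$[S_{v,q}]_p\le e\,S_{v,q}(\mathbb R)+\coth(\tfrac12)\,[S_{0,q}]_p .$$

This is also trivially true for $p=0$. Thus $\langle[S_{v,q}]_p\rangle_q\le3\kappa+20$, and (14) gives $[\sigma_k]_p\le\Gamma$.

*Dyson's equation.* We use the Hamburger–Nevanlinna theorem [16]. It states that if the transform of a finite positive measure has an asymptotic expansion along the imaginary axis through $z^{-2j-1}$ with real coefficients, then the measure has finite moments through order $2j$, equal to those coefficients.

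Since $\Sigma$ has such an expansion through $z^{-p-1}$, $G$ has one through $z^{-p-3}$. The moments of $\rho_k$ through order $p+2$ are therefore finite, and satisfy

$$\rho^{(j+1)}=\tilde\xi_k\,\rho^{(j)}+\sum_{i+l=j-1}\sigma^{(i)}\rho^{(l)}.$$

Put $Y=\sum_{j\le p+2}\alpha^j|\rho^{(j)}|/j!$. Since $i!\,l!/(i+l+2)!\le\frac12$, the recursion and (13) give

$$Y\le1+(\alpha W+\tfrac12\alpha^2\Gamma)Y\le1+Y/6 .$$

Hence $Y\le6/5$. For odd $j$ and $t\ge0$, the arithmetic–geometric mean inequality gives

$$\frac{t^j}{j!}\le\frac1{\sqrt2}\Big[\frac{t^{j-1}}{(j-1)!}+\frac{t^{j+1}}{(j+1)!}\Big].$$

So $[\rho_k]_{p+2}\le(1+\sqrt2)Y<3$, which closes the induction. Monotone convergence as $p\to\infty$ proves all four bounds. ∎

In second-order theory the argument works with $\kappa=0$ and without the condition $U\chi<1$. In that theory (14) is automatically positive. One iteration of (2) then maps the convex, weakly compact set of inversion-symmetric probability measures with $\|\rho_k\|\le3$ continuously into itself. By the Schauder–Tychonoff theorem a causal solution exists at every coupling and temperature. For the FEA, its existence is a hypothesis.

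## Closing the Self-Consistent Loop

From here on we use the Case II rules and write $\epsilon_n=n^Ce^{-L}$, with $L=\pi Kn/2K'$. Dyson's equation contains products in frequency, so we need one more estimate.

**Lemma 3.** *Let $G_1,G_2$ have spectral measures $\rho_1,\rho_2$, and let $h=G_1G_2$ or $h=G_1G_2/z$. Then $\|h-Ih\|_1\le\epsilon_n\|\rho_1\|\|\rho_2\|$.*

*Proof.* The kernel $1/[(z-x)(z-x')]$ is the divided difference of $1/(z-t)$ at $t=x,x'$. By (4), the error is therefore $1/zR(z)$ times the integral over $\rho_1\otimes\rho_2$ of the divided difference of

$$\psi(t)=\frac{tR(t)}{z-t}\qquad\text{or}\qquad\psi(t)=\frac{R(t)}{z-t},$$

respectively. The partial fractions of $R'/R$, together with (11) and $x_1\ge n^{-C}$, give $(1+|t|)|R'(t)/R(t)|\le n^C/d_x(|t|)$.

By (10), $|\psi'(t)|\le n^Ce^{\alpha|t|}/|z|$ for $z\in i\mathbb M$. Between $x$ and $x'$ we have $|t|\le|x|+|x'|$. The error is thus at most $\epsilon_n\|\rho_1\|\|\rho_2\|/|z|^2$, which is summable. ∎

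A *trial pair* consists of two families of functions with real weights on the points $0,\pm x_j$:

* Green's functions $G_k$, with weights $\rho_k=\rho_{-k}$ of total mass one;
* functions $X(q,\tau)=\int e^{-\tau x}S^X_q(dx)$, with weights that obey detailed balance.

The weights need not be positive. We compute $\nu$, $\chi$ and $\Sigma$ from (2), with $X$ in place of $\chi_U$. The last two are finite sums of exponentials in $\tau$ and are transformed exactly. The remaining equations of the FEA state that the residuals

$$\mathcal R_1=G-\frac1z-\frac{(\tilde\xi+\Sigma)G}z,\qquad\mathcal R_2=X-\chi-U\chi X$$

vanish. We say that the pair has *size* $M\ge1$ if all $\|\rho_k\|$ and $\|S^X_q\|$ are at most $M$. It has *tolerance* $\eta$ if $|z\mathcal R_i(z)|\le\eta$ at the fermionic or bosonic nodes, and $|\mathcal R_2(0)|\le\eta$. Both conditions are finite checks.

In imaginary time, $\mathcal R=(\mathcal R_1,\mathcal R_2)$ is a polynomial map on momentum-indexed arrays of continuous functions on $[0,1]$, with the maximum norm. A solution is *nondegenerate* if the derivative of $\mathcal R$ there has a bounded inverse.

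**Theorem 3.** *(a) A trial pair of size $M$ and tolerance $\eta$ satisfies, at every momentum,*

$$\|\mathcal R_1\|_1+\|\mathcal R_2\|_1\le n^C\big[\eta+(1+W)^2M^4e^{-L}\big].$$

*(b) Let a causal solution be given, and take $\alpha$ from (13). For large $n$ its interpolants form a trial pair with $M\le n^C$ and $\eta\le n^Ce^{-L}$.*

*(c) If this solution is nondegenerate, it has a neighborhood, independent of $n$, in which the error of every trial pair is at most a fixed multiple of the bound in (a). In particular, all pairs in this neighborhood that meet the bounds in (b) converge to the solution as $n^{O(1)}e^{-\pi Kn/2K'}$.*

*Proof.* (a) The formulas for the measures give $\|S_{0,q}\|\le M^2$, $\|\sigma_k\|\le2U^2M^3$ and $|\tilde\xi_k|\le WM$. At nonzero frequency, a bosonic function with weights $S$ has the spectral measure $S^\vee-S$. This has zero mass and norm at most $2\|S\|$.

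Each residual thus has no $1/z$ tail, and is a sum of terms covered by Theorem 1(a) and Lemma 3. These bound $\mathcal R_i-I\mathcal R_i$, and Theorem 1(b) bounds $I\mathcal R_i$.

(b) Theorems 1(a) and 2 bound the pole weights of $IG$ and $I\chi_U$. The latter are odd in $x$, so the pole at $0$ is absent. Converting them to $S^X_q$ divides by $1-e^{-x}$ at $x=\pm x_j$, which costs at most a factor $n^C$. The atom of $S^X_q$ at $0$ is chosen to match $\chi_U(q,0)$ and obeys the same type of bound.

The interpolants are within $O(\epsilon_n)$ of the solution uniformly in $\tau$. Hence so are the $\nu$, $\chi$ and $\Sigma$ formed from them, and the residuals are $O(\epsilon_n)$. At fixed $\alpha$ we have $c=O(n)$, so Lemma 2 gives $|z_l|=O(n^2)$. Constants that depend on the solution are absorbed in $n^C$ for large $n$.

(c) Let $\Delta$ be the deviation from the solution. Then $\mathcal R=\mathcal R'\Delta+O(\|\Delta\|^2)$. In a small enough fixed ball this gives $\|\Delta\|\le2\|(\mathcal R')^{-1}\|\,\|\mathcal R\|$, and we apply (a). ∎

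The number of frequencies needed is thus asymptotically $(2K'/\pi K)\ln(1/\epsilon)$. A cutoff imposed on exponential tails must grow as $\Lambda\sim\ell/\alpha$, and the earlier bound then gives $O(\ell\ln(\ell/\alpha))$. Our rule removes the additional $\ln\ell$ and fixes the constant.

## The Grand Potential and the Entropy

Let $G_t=(z-\tilde\xi_k-t\Sigma)^{-1}$, so that $G_0$ is the Hartree propagator, and let $n_k=-G(k,\tau=1)$. The Luttinger–Ward potential [2], the energy measured from the chemical potential, and the entropy are, per site,

$$\Omega=-2\langle\ln(1+e^{-\tilde\xi_k})\rangle-U\nu^2-2\sum_y\langle\ln(1-G_0\Sigma)+\Sigma G\rangle+\sum_\omega\langle\varphi\rangle,$$

$$\varphi=\tfrac32[\ln(1-U\chi)+U\chi]+\tfrac14U^2\chi^2,$$

$$\mathcal E=2\langle\xi_kn_k\rangle+U\nu^2+\sum_y\langle\Sigma G\rangle,\qquad\mathcal S=\mathcal E-\Omega .$$

We replace each summand $h$ by $Ih$, keeping the zero bosonic frequency as it stands, and take $n_k$ from $IG$. Every sum then becomes a fixed linear combination of node values. For fermions it is the sum of the pole weights of $Ih$ multiplied by Fermi factors.

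**Theorem 4.** *Given $\tilde\xi_k$ and the node values of a causal solution, these rules give $\Omega$, $\mathcal E$ and $\mathcal S$ with errors at most $\alpha^{-2}\epsilon_n$, for every lattice size.*

*Proof.* The logarithms are averages of products:

$$\ln(1-G_0\Sigma)=-\int_0^1\Sigma G_t\,dt,\qquad\varphi=-\int_0^Uv\,\chi\,\big(\tfrac32\chi_v-\tfrac12\chi\big)\,dv .$$

Since $\sigma_k\ge0$, each $G_t$ has a probability measure as its spectrum. The last step in the proof of Theorem 2, applied to $t\sigma_k$, shows that this measure has norm at most 3.

Lemma 3 and Theorem 2 now bound the error of each momentum-averaged frequency sum by $C\Gamma\epsilon_n$. Theorem 1(a) bounds the error of $n_k$ by $3\epsilon_n$. Finally, $\Gamma\le\alpha^{-2}/6$ and $W\le\alpha^{-1}$ by (13), and the absolute constants are absorbed in $n^C$. ∎

By Theorem 1(b), errors in the sampled values of $zh(z)$ are amplified by at most a power of $n$.

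These results fix the exponent of the error, but the power $C$ has not been optimized and no numerical tests are reported. Optimality refers to the two classes of spectra, and a particular solution may be easier to represent. Theorem 3 controls the accuracy of solutions of the discrete equations, and makes no claim about which iteration finds them.
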